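\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\CT}{\operatorname{CT}}
\allowdisplaybreaks

\begin{document}
\title{Inverse Pieri formulas for Koornwinder\\ and elliptic Macdonald polynomials\\
{\small Formules de Pieri inverses pour les polyn\^omes de Koornwinder\\
et les polyn\^omes de Macdonald elliptiques}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Pieri formula of the six-parameter Koornwinder polynomials is inverted
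for every partition. The Lassalle--Schlosser formula for Macdonald
polynomials is the top degree part of this inversion. We obtain two explicit
developments of Jacobi--Trudi type. We also extend the Lassalle--Schlosser
formula to elliptic Macdonald polynomials.

\begin{center}\textbf{R\'esum\'e}\end{center}
La formule de Pieri des polyn\^omes de Koornwinder \`a six param\`etres est
invers\'ee pour toute partition. La formule de Lassalle et Schlosser en est la
partie de plus haut degr\'e. Nous obtenons deux d\'eveloppements explicites de
type Jacobi--Trudi, ainsi qu'une extension elliptique en type $A$.
\end{abstract}

\begin{center}\textbf{Version fran\c{c}aise abr\'eg\'ee}\end{center}

En 2003, Lassalle et Schlosser ont invers\'e la formule de Pieri des
polyn\^omes de Macdonald de type $A$. Pour les autres syst\`emes de racines
classiques, seules des partitions \`a une ou deux lignes, ou \`a une colonne,
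semblent avoir \'et\'e trait\'ees depuis.

Nous traitons toutes les partitions, au niveau des polyn\^omes de
Koornwinder. La r\`egle de branchement est d'abord prolong\'ee aux exposants
non dominants. Une r\'eflexion des param\`etres la transforme ensuite en une
formule de Pieri inverse. Un argument ind\'ependant d'alg\`ebre lin\'eaire
r\`egle le cas elliptique de type $A$.

\section{Introduction}

In 2003, Lassalle and Schlosser inverted Macdonald's Pieri formula
\cite{LS1,LS2}. This gave them the expansion of every Macdonald polynomial of
type $A$ on elementary and on modified complete symmetric functions. Further
recurrences and expansions in type $A$ appear in \cite{LS3,NS,HKOY}.

The natural setting for the other classical root systems is the family of
Koornwinder polynomials \cite{Ko}. It has six parameters. Types $B$, $C$ and
$D$ arise by specialization, and type $A$ by keeping the terms of top degree.

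Several explicit formulas are available for this family: the binomial formula
of Okounkov \cite{O,R}, the branching rule of van Diejen and Emsiz \cite{DE},
and the combinatorial formulas of \cite{CGR}. They are expansions on
interpolation polynomials or on monomials, and they do not invert the Pieri
formula.

To our knowledge, that inversion was known only for special shapes. Lassalle
obtained it for two rows in type $C$ with equal multiplicities, and left
distinct multiplicities open \cite{La}. For general parameters, one row and
one column were treated in \cite{KNS,HNS,HS}.

Here we remove the restrictions on both shape and parameters.
Theorem~\ref{main} and Corollary~\ref{inverse} give the inverse Pieri formula,
whose top degree part is the result of \cite{LS1}. Theorems~\ref{devE}
and~\ref{devG} give the two resulting developments. In another direction,
Theorem~\ref{ell} extends the main theorem of \cite{LS1} to the elliptic
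polynomials of \cite{MMZ,DG}.

The method has two steps. We continue the branching rule of \cite{DE} to
formal eigenfunctions with nondominant exponents. We then reflect the
parameters, which produces the dual basis. The reflection $t\mapsto q/t$ is a
known symmetry of Macdonald operators (see \cite{Ch,NS}), and the idea of
using it for such expansions comes from the type $A$ work of Noumi and
Shiraishi \cite{NS}.

In the Koornwinder case our coefficients are finite multiple sums of
products, and not single products. Lassalle observed that the Pieri
coefficients already fail to factor in type $C_2$ \cite{La}. We obtain nothing
for exceptional root systems, nor for the elliptic case of type $BC$.

\section{Koornwinder polynomials}

For partitions and for the Macdonald polynomials $P_\la$ and
$Q_\la=b_\la P_\la$ we follow \cite[Ch.~VI]{Ma}. We write $\mathbb N$ for the
nonnegative integers and $|k|$ for the sum of the entries of a vector $k$.

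Let $\bt=(a,b,c,d;q,t)$ be six indeterminates, and $\mathsf K$ the field
generated over $\mathbb Q$ by their rational powers. Put
$\al=(abcd/q)^{1/2}$ and $\sigma=ab+ac+ad$. We shall use the substitutions
\[
\bt^*=(a,b,c,d;t,q),\qquad \bt^\circ=(q/a,q/b,q/c,q/d;q,q/t).
\]

For a monomial $w$ let $[w]=w^{-1/2}-w^{1/2}$, so that $[1/w]=-[w]$. For an
integer combination of monomials put $\Omega(\sum n_ww)=\prod[w]^{n_w}$. For
$k\in\mathbb Z$ put $\{k\}=(1-q^{-k})/(1-q^{-1})$ and
$[w]_k=\Omega(w\{k\})$. Thus, for $k\ge0$,
\begin{equation}\label{fact}
[w]_k=[w][w/q]\cdots[wq^{1-k}],\qquad [w]_{-k}=1/[wq^k]_k .
\end{equation}
We abbreviate $X_i=x_i+1/x_i$, $Y_j=y_j+1/y_j$ and $Z=z+1/z$.

In $n$ variables $y$, let $T_j$ be the shift $y_j\mapsto qy_j$, and define
\begin{gather*}
A_j^+(y)=\frac{[ay_j][by_j][cy_j][dy_j]}{[y_j^2][qy_j^2]}
\prod_{i\ne j}\frac{[ty_jy_i][ty_j/y_i]}{[y_jy_i][y_j/y_i]},\qquad
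A_j^-(y)=A_j^+(y^{-1}),\\
\varepsilon(\ka)=\sum_{j=1}^n
\big(\al q^{\ka_j}t^{j-1}+\al^{-1}q^{-\ka_j}t^{1-j}\big).
\end{gather*}
Up to normalization, Koornwinder's operator is
\[
\mathcal D=\sum_{j=1}^n(A_j^+T_j+A_j^-T_j^{-1})+W,\qquad
W=\varepsilon(0)-\sum_{j=1}^n(A_j^++A_j^-).
\]
The Koornwinder polynomial $K_\la(y;\bt)$ is its monic hyperoctahedrally
symmetric eigenfunction with eigenvalue $\varepsilon(\la_n,\ldots,\la_1)$. It
is triangular for the dominance order, and its homogeneous component of degree
$|\la|$ is $P_\la(y;q,t)$ \cite{Ko,D1}.

A weakly increasing vector of $\mathbb N^n$ will be identified with the
partition having the same parts. For $\la\subset(n^N)$ put
$\la^*=(N-\la'_1,\ldots,N-\la'_n)$. Mimachi's identity \cite{Mi} is
\begin{equation}\label{mim}
\prod_{i=1}^N\prod_{j=1}^n(Y_j-X_i)
=\sum_{\la\subset(n^N)}(-1)^{|\la|}K_\la(x;\bt)\,K_{\la^*}(y;\bt^*).
\end{equation}

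Define a series in $1/z$ by
\[
\phi_k(z;a,q)=z^k\,
\frac{(a/z;q)_\infty\,(q^{1-k}/az;q)_\infty}
{(aq^k/z;q)_\infty\,(q/az;q)_\infty}.
\]
The coefficients of $z^{-k}\phi_k$ are Laurent polynomials in $q^k$. For
$k\in\mathbb N$ we have $\phi_k=\prod_{i=0}^{k-1}(Z-aq^i-q^{-i}/a)$. The
analogues $E_r$ of the elementary symmetric functions are defined by
\begin{equation}\label{defE}
E(z):=\prod_{i=1}^N(Z-X_i)=\sum_{r=0}^N(-1)^rE_r(x;a)\,\phi_{N-r}(z;a,t),
\end{equation}
with $E_r=0$ for other $r$. The top degree component of $E_r$ is $e_r$.

We also need formal eigenfunctions. Put $\zeta_1=1/y_1$,
$\zeta_j=y_{j-1}/y_j$ for $j\ge2$, and
$\mathcal A_n=\mathsf K[[\zeta]][y^{\pm1}]$. Rational functions are always
expanded in $\mathcal A_n$. Let $\beta$ be a symbol with $q^\beta=t$. Call
$\ka$ \emph{admissible} if $\ka\in(h\beta+\mathbb Z)^n$ for some
$h\in\mathbb Z$.

Each $A_j^\pm$ is a power series in $\zeta$ with constant term
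$(\al t^{j-1})^{\pm1}$, so $W$ has no constant term. Hence $\mathcal D$ is
triangular on monomials, with diagonal entries $\varepsilon(\ka)$. For
admissible $\ka$, the function $\varepsilon$ is injective on
$\ka+\mathbb Z^n$. Solving the triangular system gives the following facts.
\begin{itemize}
\item There is a unique eigenfunction $\Phi_\ka\in y^\ka\mathsf K[[\zeta]]$ in
which $y^\ka$ has coefficient $1$. Its eigenvalue is $\varepsilon(\ka)$.
\item The coefficients of $y^{-\ka}\Phi_\ka$ are rational functions of the
$q^{\ka_j}$, regular at all admissible points.
\item Every eigenfunction in $y^\ka\mathcal A_n$ is a multiple of some
$\Phi_\nu$ with $\nu\in\ka+\mathbb Z^n$.
\item If $\ka\in\mathbb N^n$ is weakly increasing, then $\Phi_\ka=K_\ka$.
\end{itemize}

\section{Pieri formula}

For a partition $\mu$ with at most $N$ parts, put $\xi_i=\al q^{\mu_i}t^{N-i}$
and
\[
\pi_\mu=\sum_i\big((\al+\sigma/\al)\xi_i-\xi_i^2\big)
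+(t-1)\sum_{i<j}(\xi_i\xi_j+\xi_i/\xi_j).
\]
Let
\[
\mathsf v(z)=\frac{[tz]}{[z]},\qquad
\mathsf w(z)=\frac{[\al z][abz/\al][acz/\al][adz/\al]}{[z^2][qz^2]}.
\]
The next result comes from \cite{D2,Sa}. We transcribe the form given in
\cite[\S2.2]{DE}.

\begin{theo}[van Diejen]\label{pieri}
In the expansion $E_r(x;a)K_\mu=\sum_\la C^\la_{\mu,r}(\bt)K_\la$, only
partitions with $|\la_i-\mu_i|\le1$ for all $i$ occur. For such $\la$ let
$J=\{i:\la_i\ne\mu_i\}$, and $\ep_i=\la_i-\mu_i$ for $i\in J$. Then
\[
C^\la_{\mu,r}=\Omega\Big(\frac{\pi_\mu-\pi_\la}{q-1}\Big)
\sum_{L,\ep}(-1)^{|L|}\,V_{L,\ep}.
\]
The sum runs over the sets $L$ of $r-|J|$ rows disjoint from $J$ and over the
signs $\ep_i=\pm1$, $i\in L$. With $\eta_i=\xi_i^{\ep_i}$,
\begin{multline*}
V_{L,\ep}=\prod_{i\in J\cup L}\mathsf w(\eta_i)
\prod_{\{i,j\}\subset J}\mathsf v(\eta_i\eta_j)\,\mathsf v(q\eta_i\eta_j)
\prod_{\{i,j\}\subset L}\mathsf v(\eta_i\eta_j)
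\frac{[q\eta_i\eta_j/t]}{[q\eta_i\eta_j]}\\
\times\prod_{i\in J,\,j\notin J}\mathsf v(\eta_i\xi_j)\,\mathsf v(\eta_i/\xi_j)
\prod_{i\in L,\,j\notin J\cup L}\mathsf v(\eta_i\xi_j)\,\mathsf v(\eta_i/\xi_j).
\end{multline*}
\end{theo}

Together with \eqref{mim} and \eqref{defE} this gives the branching rule of
\cite[\S4]{DE}. For $\la\subset((n+1)^N)$ and $y=(y_1,\ldots,y_n)$,
\begin{equation}\label{DE}
K_{\la^*}(y,z;\bt)=\sum_{\mu\subset(n^N)}\sum_{r=0}^N
(-1)^{r+|\la|-|\mu|}C^\la_{\mu,r}(\bt^*)\,\phi_{N-r}(z;a,q)\,K_{\mu^*}(y;\bt).
\end{equation}

We need these coefficients in a form which makes sense for nondominant
exponents. (For a related rewriting of the Pieri formula, see \cite{Mas}.) Let
$\ka=(\ka_1,\ldots,\ka_{n+1})$ be admissible, $\de\in\mathbb Z^n$ and
$\de_{n+1}=0$. Put
\[
I=\{-n,\ldots,-1,1,\ldots,n+1\},\qquad
s_j=\al q^{\ka_j+\de_j}t^{j-1}\quad(1\le j\le n+1),
\]
and $s_{-j}=1/s_j$, $\de_{-j}=-\de_j$ for $1\le j\le n$. For
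$l\in\mathbb N^I$ and $i\in I$ put
\[
m_i=\max(\de_i,0),\qquad k_i=m_i+l_i,\qquad
u_i=s_iq^{-m_i},\qquad v_i=s_iq^{-k_i}.
\]
Writing
$\langle w\rangle_k=[abw/q\al]_k[acw/q\al]_k[adw/q\al]_k[w/\al]_k$, we define
\begin{align*}
H_\de={}&\prod_{j=1}^n\frac{[s_j^2]_{2\de_j}}{\langle s_j\rangle_{\de_j}}\;
\frac{\prod_{1\le i<j\le n}[s_js_i]_{\de_j+\de_i}[s_j/s_i]_{\de_j-\de_i}}
{\prod_{1\le i<j\le n+1}[s_js_i/t]_{\de_j+\de_i}[s_j/ts_i]_{\de_j-\de_i}},\\
R_{\de,l}={}&\prod_{i\in I}
\frac{\langle s_i\rangle_{k_i}}{[s_iu_i]_{m_i}[u_i^2/q]_{l_i}}
\prod_{i,j\in I}\frac1{[s_i/u_j]_{m_i}[u_i/v_j]_{l_i}}\\
&\times\prod_{\substack{i,j\in I\\ i<j}}[s_is_j/t]_{k_i+k_j}
\frac{[u_iv_j/q]_{l_i}}{[u_iu_j/q]_{l_i}}
\prod_{\substack{i,j\in I\\ i<j,\ i\ne-j}}\frac{[s_is_j]_{m_i}}{[s_iu_j]_{m_i}},
\end{align*}
and
\begin{equation}\label{defB}
B_{\de,r}(\ka;\bt)=\sum_{l\in\mathbb N^I,\ |m|+|l|=r}H_\de\,R_{\de,l}.
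\end{equation}
This sum is empty unless $\sum_{j=1}^n|\de_j|\le r$.

In each term we cancel the displayed denominators of $H_\de$ against the
factors $\langle s_j\rangle_{k_j}$ and $[s_is_j/t]_{k_i+k_j}$ of $R_{\de,l}$,
using $[w]_k/[w]_h=[wq^{-h}]_{k-h}$. Since $\de_i\le k_i$, no denominator is
left by this operation. The other denominators have the form $[q^e]$ with
$e\ne0$, $[q^es_i/s_j]$ with $i\ne j$, or $[q^es_is_j]$, up to sign, where
$i,j>0$ and $e\in\mathbb Z$. None of them vanishes. Thus every term of
\eqref{defB} is a rational function of the $q^{\ka_j/2}$, regular at all
admissible points.

\begin{theo}\label{branch}
For every admissible $\ka=(\ka_1,\ldots,\ka_{n+1})$,
\[
\Phi_\ka(y,z)=\sum_{r\ge0}\sum_{\de\in\mathbb Z^n}B_{\de,r}(\ka;\bt)\,
\phi_{\ka_{n+1}-r}(z;a,q)\,\Phi_{(\ka_1+\de_1,\ldots,\ka_n+\de_n)}(y).
\]
\end{theo}

\begin{proof}
\emph{Step 1: reduction.} Put $y_{n+1}=z$ and divide by $y^\ka$. The term
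$(\de,r)$ becomes a power series in $\zeta$ divisible by $\zeta_{n+1}^r$. Fix
a monomial of degree $\rho$ in $\zeta_{n+1}$. Its coefficient on each side is
a rational function of the $q^{\ka_j/2}$, regular at admissible points. By
Zariski density we may assume that $\ka$ is integral and that $\ka_1$ and all
$\ka_{j+1}-\ka_j$ exceed $2\rho$.

Take $N=\ka_{n+1}$ and $\la^*=\ka$ in \eqref{DE}, so that $\la_1\le n$. For
$r\le\rho$, write $\mu^*_j=\ka_j+\de_j$, that is $\de_j=\la'_j-\mu'_j$. We may
assume $\sum|\de_j|\le r$, since otherwise both coefficients vanish. The sign
in \eqref{DE} is $(-1)^{r+|J|}=(-1)^{|L|}$. It remains to match the terms of
Theorem~\ref{pieri} with those of \eqref{defB}. \emph{In the rest of this
proof, Theorem~\ref{pieri} is read with $q$ and $t$ exchanged.}

\emph{Step 2: the nonzero terms.} Put $\ga=(qt)^{-1/2}$,
$\al^*=(abcd/t)^{1/2}$ and $s_0=\al/t$. For $1\le j\le n+1$, call block $j$
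the set of rows with $\mu_i=j-1$. It has more than $\rho$ rows. On it, $\xi_i$
runs through a geometric progression of ratio $1/q$, from $\ga s_j$ to
$s_{j-1}/\ga$. For $1\le j\le n$, the set $J$ contains the first $m_j$ rows of
block $j$, with sign $+$, and the last $m_{-j}$ rows of block $j+1$, with sign
$-$. It contains no other row.

No denominator of $V_{L,\ep}$ vanishes. Suppose that $i\in L$ has sign $+$ and
that row $i-1$ lies in the same block. Unless $i-1\in J\cup L$ has sign $+$,
the product $V_{L,\ep}$ contains $\mathsf v(1/q)=0$. The same holds for the
sign $-$ and row $i+1$. Finally $\mathsf w(1/\xi_N)=0$, which excludes the
sign $-$ in block $1$.

So in a nonzero term, $L$ prolongs the strings of $J$ by some lengths
$l\in\mathbb N^I$. The sums of the $\eta_i$ over $J$ and over $L$ are then
$\ga\sJ$ and $\ga\sL$, where
\[
\sJ=\sum_{i\in I}s_i\{m_i\},\qquad \sL=\sum_{i\in I}u_i\{l_i\},\qquad
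\sM=\sJ+\sL=\sum_{i\in I}s_i\{k_i\}.
\]

\emph{Step 3: $V_{L,\ep}=R_{\de,l}$.} For a sum of monomials, let $p_2$ be the
sum of their squares and $e_2$ the sum of their pairwise products, and let a
bar invert each monomial. Put $\Xi=\sum\xi_i$ and $\sS=\sum_{i\in I}s_i$. By
definition $V_{L,\ep}=\Omega(\chi)$, where
\begin{align*}
\chi={}&\ga(\al^*+\sigma/\al^*)\sM-\ga^2(1+t)p_2(\sM)
+(q-1)\big(\ga\sM(\Xi+\bar\Xi)-\sJ\bar\sJ-\sL\bar\sM\big)\\
&+(q-1)\ga^2\big((1+t)e_2(\sJ)+(1-t/q)e_2(\sL)-\sJ^2-\sL\sM\big).
\end{align*}
Summing over blocks gives
$(q-1)(\Xi+\bar\Xi)=q\ga(\sS-t\bar\sS)-\al^*+q/\al^*$. Put $\tau=1-q^{-1}$.
Since $e_2(\sJ)+e_2(\sL)-\sJ^2-\sL\sM=-e_2(\sM)-p_2(\sM)$, we get
\begin{align*}
\chi={}&\frac{\sigma+q}{q\al}\,\sM
+\big(-\bar\sS\sM-(q-1)(\sJ\bar\sJ+\sL\bar\sM)\big)
+\big(\tau e_2(\sJ)-q^{-1}p_2(\sJ)\big)\\
&-q^{-1}\big(\tau e_2(\sL)+p_2(\sL)\big)
+t^{-1}\big(\sS\sM-\tau e_2(\sM)-p_2(\sM)\big).
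\end{align*}
A single string $\mathsf X=w\{k\}$ satisfies
\[
\tau\mathsf X=w-wq^{-k},\qquad
\tau e_2(\mathsf X)+p_2(\mathsf X)=w\mathsf X,\qquad
\tau e_2(\mathsf X)-q^{-1}p_2(\mathsf X)=-wq^{-k}\mathsf X .
\]
Hence the four large parentheses in $\chi$ are, in order,
\begin{gather*}
-\sum_{i,j}\big((s_i/u_j)\{m_i\}+(u_i/v_j)\{l_i\}\big),\qquad
-\sum_is_iu_i\{m_i\}+\sum_{i<j}s_i(s_j-u_j)\{m_i\},\\
\sum_iu_i^2\{l_i\}+\sum_{i<j}u_i(u_j-v_j)\{l_i\},\qquad
\sum_{i<j}s_is_j\{k_i+k_j\}.
\end{gather*}
In the second one the pairs $i=-j$ contribute zero, because $m_jm_{-j}=0$.
Applying $\Omega$ gives $R_{\de,l}$.

\emph{Step 4: the prefactor is $H_\de$.} Put $\Sigma=s_1+\cdots+s_n$. Write
$\equiv$ for equality up to terms which take the same value for $\mu$ and for
$\la$. Summing over blocks, we find
\begin{gather*}
(q-1)\Xi=q\ga\big(s_{n+1}+(1-t)\Sigma\big)-\al^*,\qquad
(q^2-1)p_2(\Xi)\equiv\frac qt(1-t^2)p_2(\Sigma),\\
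\begin{aligned}
\frac tq(q-1)^2\sum_{i<j}\frac{\xi_i}{\xi_j}
&\equiv\sum_{j=1}^{n+1}\frac{s_j}{s_{j-1}}
+\sum_{1\le i<j\le n+1}(s_j-ts_{j-1})(s_{i-1}^{-1}-ts_i^{-1})\\
&\equiv(1-t)\Big(s_{n+1}\bar\Sigma+\frac t\al\Sigma
+(1-t)\sum_{1\le i<j\le n}\frac{s_j}{s_i}\Big).
\end{aligned}
\end{gather*}
With $2e_2(\Xi)=\Xi^2-p_2(\Xi)$ these formulas yield
\[
\frac{\pi_\mu}{t-1}\equiv-\frac1\tau\Big(\frac{\sigma+q}{q\al}\Sigma-p_2(\Sigma)
+\frac1t\sum_{1\le i<j\le n+1}s_j(s_i+s_i^{-1})
-\sum_{1\le i<j\le n}s_j(s_i+s_i^{-1})\Big).
\]
For $\pi_\la$, each $s_j$ is replaced by $s_jq^{-\de_j}$. Since
$(w-wq^{-k})/\tau=w\{k\}$, we obtain
$\Omega((\pi_\mu-\pi_\la)/(t-1))=H_\de$.
\end{proof}

\section{Main results}

Put $\hat\bt=(t/a,t/b,t/c,t/d;t,t/q)$. For a polynomial $f$ in $Z$, let
$\partial_\rho f$ be its coefficient on $\phi_\rho(z;a,t)$, and let
$\partial_\rho f=0$ for $\rho<0$. This is the divided difference
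\[
\partial_\rho f=\sum_{j=0}^\rho\frac{f(Z_j)}{\prod_{0\le h\le\rho,\,h\ne j}(Z_j-Z_h)},
\qquad Z_j=at^j+t^{-j}/a .
\]

\begin{theo}\label{main}
Suppose that $\la$ has at most $N$ rows and at most $n+1$ columns. Put
$k=\la'_{n+1}$ and $\ka_j=\la'_j-N-j$ for $1\le j\le n+1$. For
$\de\in\mathbb Z^n$ let $\mu(\de)$ have the columns $\la'_j+\de_j+1$,
$1\le j\le n$. Then, in $N$ variables $x$,
\begin{equation}\label{mainid}
K_\la(x)=\sum_{r=0}^k\sum_\de(-1)^{k+|\de|}B_{\de,r}(\ka;\hat\bt)\;
\partial_{N+n-k+r}\big(E(z)\,K_{\mu(\de)}(x,z)\big),
\end{equation}
where $\de$ runs over the vectors for which $\mu(\de)$ is a partition
contained in $(n^{N+1})$.
\end{theo}

Every Koornwinder polynomial on the right has at most $n$ columns. For $n=0$
the formula is the one-column expansion of \cite{KNS}.

The proof rests on a biorthogonality relation. Let $\CT$ denote the constant
term in $\mathcal A_n$, and put
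\[
\Delta(y)=\prod_{j=1}^n(y_j-1/y_j)\prod_{1\le i<j\le n}(Y_j-Y_i).
\]
For admissible $\nu$ let $\nu^\circ_j=-\nu_j-j$, and define on
$y^\nu\mathcal A_n$ the linear form
\[
\ell_\nu(f)=\CT\big(f(y)\,\Delta(y)\,\Phi_{\nu^\circ}(y;\bt^\circ)\big).
\]

\begin{lem}\label{dual}
For $\ka\in\nu+\mathbb Z^n$, the value $\ell_\nu(\Phi_\ka(y;\bt))$ is $1$ if
$\ka=\nu$, and $0$ otherwise.
\end{lem}

\begin{proof}
A superscript $\circ$ on an operator or coefficient means evaluation at
$\bt^\circ$. As $Y_j-Y_i=[y_jy_i][y_j/y_i]$, we have
\[
\frac{T_j^{-1}(A_j^+\Delta)}{\Delta}
=\frac{[ay_j/q][by_j/q][cy_j/q][dy_j/q]}{[y_j^2][y_j^2/q]}
\prod_{i\ne j}\frac{[ty_jy_i/q][ty_j/qy_i]}{[y_jy_i][y_j/y_i]}
=(A_j^-)^\circ .
\]
Inverting the variables gives $T_j(A_j^-\Delta)/\Delta=(A_j^+)^\circ$.

Next consider the rational form
\[
\frac{[aw][bw][cw][dw]}{[tw^2][qw^2]}
\prod_{j=1}^n\frac{tw+1/tw-Y_j}{w+1/w-Y_j}\;\frac{dw}w .
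\]
Its residue at $y_j^{\pm1}$ is $-[t]A_j^\pm$. Its residues at $0$, $\infty$
and $\pm t^{-1/2}$ do not depend on $y$. The only other poles are
$\pm q^{-1/2}$. So, up to an additive constant, $W$ equals
\[
\frac1{2[t][t/q]}\sum_{\ep=\pm1}\ \prod_{e\in\{a,b,c,d\}}
\Big(\frac{q^{1/4}}{e^{1/2}}-\ep\,\frac{e^{1/2}}{q^{1/4}}\Big)
\prod_{j=1}^n\frac{Y_j-\ep(tq^{-1/2}+q^{1/2}/t)}{Y_j-\ep(q^{1/2}+q^{-1/2})}.
\]
This expression is invariant under $\bt\mapsto\bt^\circ$. Neither $W$ nor
$W^\circ$ has a constant term, so $W=W^\circ$.

The shifts preserve $\CT$. Therefore
$\CT(\Delta\,g\,\mathcal Df)=\CT(\Delta\,f\,\mathcal D^\circ g)$ for
$f\in y^\nu\mathcal A_n$ and $g\in y^{-\nu}\mathcal A_n$. Since
$\al^\circ=q/\al$, the eigenvalue of $\Phi_{\nu^\circ}(y;\bt^\circ)$ is
$\varepsilon(\nu)$. Thus
$(\varepsilon(\ka)-\varepsilon(\nu))\ell_\nu(\Phi_\ka)=0$, which settles the
case $\ka\ne\nu$. If $\ka=\nu$, the product
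$\Phi_\nu\,\Delta\,\Phi_{\nu^\circ}$ is a power series in $\zeta$ with
constant term $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We use Lemma~\ref{dual} with parameters $\bt^*$, in the $n+1$ variables
$(y,z)$. Note that $(\bt^*)^\circ=\hat\bt$ and $(\la^*)^\circ=\ka$. By
\eqref{mim},
\[
(-1)^{|\la|}K_\la(x)=\CT\Big(E(z)\prod_{j=1}^nE(y_j)\;\Delta(y,z)\,
\Phi_\ka(y,z;\hat\bt)\Big).
\]
Expand $\Phi_\ka$ by Theorem~\ref{branch}, and write
$\Delta(y,z)=(z-1/z)\Delta(y)\prod_j(Z-Y_j)$.

In the term $(\de,r)$, taking the constant term in $y$ amounts to applying
$\ell_\nu$, with $\nu_j=N-\la'_j-\de_j$, to $\prod_j(Z-Y_j)E(y_j)$. This
product is $(-1)^n$ times the kernel \eqref{mim} for the $N+1$ variables
$(x,z)$. The result is therefore $(-1)^{n+|\mu(\de)|}K_{\mu(\de)}(x,z)$ if
$\mu(\de)$ is a partition contained in $(n^{N+1})$, and zero otherwise.

For $\rho\ge0$ we have $\phi_{-\rho-1}(z;t/a,t)=\prod_{j=0}^\rho(Z-Z_j)^{-1}$.
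For $\rho<0$ this series is a polynomial in $Z$. As $(z-1/z)\,dz/z=dZ$, every
polynomial $f$ in $Z$ satisfies
\begin{equation}\label{ctz}
\CT\big((z-1/z)\,\phi_{-\rho-1}(z;t/a,t)\,f\big)=\partial_\rho f
\qquad(\rho\in\mathbb Z).
\end{equation}
In our case $\rho=r-\ka_{n+1}-1=N+n-k+r$. The terms with $r>k$ vanish, because
$E(z)K_{\mu(\de)}(x,z)$ has degree at most $N+n$ in $Z$. Finally
$|\mu(\de)|=|\la|-k+n+|\de|$, which gives the sign.
\end{proof}

The products $E_iK_\nu$ with $\nu\subset(n^N)$ and $i\le\nu'_n$ (where
$\nu'_0=N$) have distinct leading monomials $x^{\nu+(1^i)}$. They form a basis
of the span of the $K_\la$, $\la\subset((n+1)^N)$. Theorem~\ref{pieri} gives
one transition matrix between these two bases. Here is the other.

\begin{coro}\label{inverse}
With the notation of Theorem~\ref{main}, the expansion of $K_\la$ on this
basis is $K_\la=\sum_{i,\nu}c^\la_{i,\nu}\,E_i(x;a)K_\nu$, where
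\begin{multline*}
c^\la_{i,\nu}=\sum_{r=0}^k\sum_\de\sum_{h=0}^n(-1)^{i+h+|\la|-|\nu|}\,
B_{\de,r}(\ka;\hat\bt)\,C^{\mu(\de)^*}_{\nu^*,h}(\bt^*)\\
\times\partial_{N+n-k+r}\big(\phi_{N-i}(z;a,t)\,\phi_{n-h}(z;a,q)\big).
\end{multline*}
Here $C$ is the Pieri coefficient in $n$ variables,
$\mu(\de)^*_j=N-\la'_j-\de_j$ and $\nu^*_j=N-\nu'_j$. Moreover
$c^\la_{i,\nu}=0$ unless $i+\sum_{j=1}^n|\nu'_j-\la'_j|\le k$.
\end{coro}

\begin{proof}
In \eqref{mainid}, expand $E(z)$ by \eqref{defE}, and $K_{\mu(\de)}(x,z)$ by
\eqref{DE} with $n$ and $N$ exchanged. This gives the formula. In a nonzero
term the divided difference forces $i\le k-r-h$. We also have
$\sum|\de_j|\le r$, and $\sum|\nu'_j-\la'_j-\de_j|\le h$ by
Theorem~\ref{pieri}. The last assertion follows. It implies $i\le\nu'_n$,
since $k\le\la'_n$.
\end{proof}

The last assertion also gives $i+|\nu|\le|\la|$. Taking components of degree
$|\la|$, we obtain $P_\la=\sum c^\la_{i,\nu}e_iP_\nu$, summed over
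$i+|\nu|=|\la|$ with $i\le\nu'_n$. These products are linearly independent, so
this is Theorem~4.2 of \cite{LS1}. That theorem is equivalent to the main
Theorem~4.1 of \cite{LS1}.

\section{Analytic developments}

Let $\mathcal M_n$ be the set of lower triangular $n\times n$ integer matrices
$\Theta$ such that $\sum_{j<i}|\Theta_{ij}|\le\Theta_{ii}$ for all $i$. For
admissible $\ka=(\ka_1,\ldots,\ka_n)$ put
\begin{gather*}
\omega_i=\sum_{h>i}\Theta_{hi}-\Theta_{ii},\qquad
\ka^{(i)}=\Big(\ka_j+\sum_{h>i}\Theta_{hj}\Big)_{1\le j\le i},\\
B_\Theta(\ka;\bt)=\prod_{i=1}^n
B_{(\Theta_{i1},\ldots,\Theta_{i,i-1}),\,\Theta_{ii}}(\ka^{(i)};\bt).
\end{gather*}

\begin{theo}\label{devE}
Suppose that $\la\subset(n^N)$, and put $\ka_j=\la'_j-N-j$. Then
\[
K_\la(x)=\sum_{\Theta\in\mathcal M_n}(-1)^{|\omega|}B_\Theta(\ka;\hat\bt)\,
\det\Big[E_{\la'_i+\omega_i-i+j}(x;at^{j-1})\Big]_{1\le i,j\le n}.
\]
\end{theo}

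For the second development, let
\[
G(u)=\prod_{i=1}^N
\frac{(tux_i;q)_\infty(tu/x_i;q)_\infty}{(ux_i;q)_\infty(u/x_i;q)_\infty}
\]
be the generating series of the modified complete functions in $x^{\pm1}$. For
$m\in\mathbb Z$ let $G_m(x;a)$ be the coefficient of $u^m$ in
\[
(1-tu^2/q)\,\frac{(au;q)_\infty\,(q^{1-m}t^{1-N}u/a;q)_\infty}
{(aq^{m-1}t^Nu;q)_\infty\,(tu/a;q)_\infty}\;G(u).
\]
Put $\varrho=(q/t)^{1/2}$ and
$\check\bt=(\varrho a,\varrho b,\varrho c,\varrho d;q,q/t)$.

\begin{theo}\label{devG}
Suppose that $\la$ has at most $n\le N$ parts, and put
$\ka_j=\la_j-j+N\beta$, so that $q^{\ka_j}=q^{\la_j-j}t^N$. Then
\[
b_\la(q,t)\,K_\la(x)=\sum_{\Theta\in\mathcal M_n}\varrho^{|\omega|}
B_\Theta(\ka;\check\bt)\,
\det\Big[G_{\la_i+\omega_i-i+j}(x;aq^{1-j})\Big]_{1\le i,j\le n}.
\]
\end{theo}

Both sums are finite. Indeed the determinant vanishes unless every $\omega_i$
exceeds a fixed bound, and this bounds the rows $n,n-1,\ldots,1$ of $\Theta$
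in turn.

\begin{proof}[Proof of Theorems~\ref{devE} and~\ref{devG}]
Iterating Theorem~\ref{branch} gives
\[
\Phi_\ka(y;\bt)=\sum_\Theta B_\Theta(\ka;\bt)
\prod_{i=1}^n\phi_{\ka_i+\omega_i}(y_i;a,q).
\]
We have $\prod_{i<j}(Y_j-Y_i)=\det[\phi_{j-1}(y_i;a,q)]$, and
$\phi_{j-1}(z;a,q)\phi_k(z;q/a,q)=\phi_{k+j-1}(z;q^{2-j}/a,q)$. So for a
product $f=\prod_jF(y_j)$ and $\ka=\nu^\circ$,
\begin{equation}\label{JT}
\ell_\nu(f)=\sum_\Theta B_\Theta(\ka;\bt^\circ)\,
\det\Big[\CT\big((z-1/z)\,\phi_{\ka_i+\omega_i+j-1}(z;q^{2-j}/a,q)\,F(z)\big)\Big].
\end{equation}

First use \eqref{JT} at $\bt^*$, with $F=E$ and $\nu=\la^*$. The left side is
$(-1)^{|\la|}K_\la$. By \eqref{ctz} with $a$ replaced by $at^{j-1}$, the entry
$(i,j)$ is $(-1)^mE_m(x;at^{j-1})$, where $m=\la'_i+\omega_i-i+j$. This proves
Theorem~\ref{devE}.

Now let
$\bt^\dagger=(\sqrt{qt}/a,\sqrt{qt}/b,\sqrt{qt}/c,\sqrt{qt}/d;q,t)$, so that
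$(\bt^\dagger)^\circ=\check\bt$. Put $F(z)=z^{-N\beta}G(\varrho/z)$ and
$f=\prod_{j=1}^nF(y_j)$. The kernel identity of Cauchy type of Komori, Noumi
and Shiraishi \cite{KNS} states that
$\mathcal D_x(\bt)f-\mathcal D_y(\bt^\dagger)f$ is a constant multiple of $f$.
Hence in $f=\sum_\mu K_\mu(x)f_\mu(y)$ each nonzero $f_\mu$ is an
eigenfunction of $\mathcal D_y(\bt^\dagger)$.

The constant is determined by the leading term $\prod_jy_j^{-N\beta}$ of
$f_\emptyset$. Since $\al^\dagger=t/\al$, it equals
$\sum_{j=n+1}^N(\al t^{N-j}+\al^{-1}t^{j-N})$. Comparing eigenvalues, we see
that $f_\mu=0$ if $\mu$ has more than $n$ parts. Otherwise $f_\mu$ is a
multiple of $\Phi_{\nu(\mu)}(y;\bt^\dagger)$, with $\nu(\mu)_j=-\mu_j-N\beta$.

The top degree component in $x$ of the coefficient of $y^{\nu(\mu)}$ in $f$ is
$\varrho^{|\mu|}g_{\mu_1}\cdots g_{\mu_n}$, with Macdonald's $g_r=Q_{(r)}$. In
this product $Q_\mu=b_\mu P_\mu$ has coefficient $1$. So the multiple is
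$\varrho^{|\mu|}b_\mu$, and Lemma~\ref{dual} at $\bt^\dagger$ gives
$\ell_{\nu(\la)}(f)=\varrho^{|\la|}b_\la K_\la$. In \eqref{JT} at
$\bt^\dagger$, the substitution $u=\varrho/z$ shows that the entry $(i,j)$ is
$\varrho^mG_m(x;aq^{1-j})$, where $m=\la_i+\omega_i-i+j$. This proves
Theorem~\ref{devG}.
\end{proof}

\noindent\textbf{Remark.} Apart from monomials, the denominators in
Theorem~\ref{devE} have the form $1-q^it^k$ with $(i,k)\ne(0,0)$, or
$1-abcd\,q^it^k$ with $i\ge0$. The formula may therefore be specialized to
$(a,b,c,d)=(s,-s,q^{1/2}s,-q^{1/2}s)$ and to $(s,-1,q^{1/2},-q^{1/2})$. These
are types $C$ and $B$ with two independent multiplicities. The value $s=1$,
which corresponds to type $D$, is also allowed.

\section{Elliptic Macdonald polynomials}

In this section $|p|<1$, and $q,t$ are generic complex numbers with fixed
logarithms. We now put
\[
[w]=w^{-1/2}\prod_{j\ge0}(1-p^jw)(1-p^{j+1}/w),
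\]
which still satisfies $[1/w]=-[w]$, and we define $[w]_k$ by \eqref{fact}.

Van Diejen and G\"orbe \cite[\S3]{DG} proved that $\mathbb C[e_1,e_2,\ldots]$
has a basis $(P_\la)$, with $P_\emptyset=1$, such that
\[
e_rP_\mu=\sum_\la P_\la
\prod_{\substack{i<j\\ \la_i=\mu_i,\ \la_j=\mu_j+1}}
\frac{[q^{\la_i-\la_j}t^{j-i+1}]\,[q^{\mu_i-\mu_j}t^{j-i-1}]}
{[q^{\la_i-\la_j}t^{j-i}]\,[q^{\mu_i-\mu_j}t^{j-i}]},
\]
where $\la/\mu$ runs over vertical strips of size $r$. (They take finitely
many $e_r$, a real nome and $|q|=|t|=1$. The identities do not depend on the
number of generators, and they extend by analyticity.) These polynomials give
the joint eigenfunctions of the elliptic Ruijsenaars operators on partitions;
see also \cite{MMZ}.

Let $Q_\la$ be obtained from $P_{\la'}$ by exchanging $q$ and $t$ and renaming
$e_r$ as $g_r$. For $p=0$ this is Macdonald's $Q_\la$. Put $g_0=1$, and
$g_r=0$ for $r<0$.

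\begin{theo}\label{ell}
For a partition $\la=(\la_1,\ldots,\la_{n+1})$ and $\theta\in\mathbb N^n$, put
$u_i=q^{\la_i-\la_{n+1}}t^{n-i}$, $v_i=q^{\theta_i}u_i$ and
$S=\{i:\theta_i>0\}$. Define
\begin{multline*}
c_\theta=\prod_{1\le i<j\le n}
\frac{[tv_i/qv_j]_{\theta_i-\theta_j}}{[v_i/v_j]_{\theta_i-\theta_j}}\;
\prod_{i=1}^n\bigg(\frac{[v_i]_{\theta_i}}{[tv_i]_{\theta_i}}
\prod_{j=1}^n\frac{[v_i/tu_j]_{\theta_i}}{[v_i/u_j]_{\theta_i}}\bigg)\\
\times\det\bigg[\frac{[t]\,[v_i^2/u_j]}{[v_i]\,[tu_j/v_i]}
\prod_{\substack{1\le l\le n\\ l\ne j}}\frac{[v_i/u_l]}{[u_j/u_l]}\bigg]_{i,j\in S}.
\end{multline*}
Then
\[
Q_\la=\sum_\theta c_\theta\;g_{\la_{n+1}-|\theta|}\;
Q_{(\la_1+\theta_1,\ldots,\la_n+\theta_n)},
\]
summed over the $\theta$ for which $(\la_1+\theta_1,\ldots,\la_n+\theta_n)$ is
a partition.
\end{theo}

For $p=0$ this is Theorem~4.1 of \cite{LS1}, by uniqueness of the expansion.
For $n=1$ the underlying matrix inversion is a case of Warnaar's \cite{W}. In
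the multidimensional elliptic inversions of type $A$ in \cite{RS}, a single
numerator sequence is indexed by the total degree, whereas we need one for
each coordinate. The argument below is the biorthogonality principle for
multiparameter eigenvalue problems \cite{At}. It plays the role of
Krattenthaler's operator method in \cite{LS1}.

\begin{proof}
Let $\ka$ run over the partitions of $|\la|$ with at most $n+1$ parts. Put
$w_{i,m}=q^mt^{-i}$ and $F_\ka(w)=\prod_{l=1}^{n+1}[w_{l,\ka_l}/w]$. Then
$F_\ka(w_{i,m})=0$ if and only if $m=\ka_i$. For $1\le i\le n$ define
\[
\ga_{i,\ka}(m)=\prod_{k=m}^{\ka_i-1}\frac{F_\ka(w_{i,k+1}/t)}{F_\ka(w_{i,k})}
\quad(m\le\ka_i),\qquad \ga_{i,\ka}(m)=0\quad(m>\ka_i).
\]
Choose a nowhere vanishing function $f$ on $\bigcup_{h\ge1}t^hq^{\mathbb Z}$
with $f(qw)=f(w)[qw]/[tw]$. For $\mu\in\mathbb Z^n$ put
$\Gamma(\mu)=\prod_{i<j\le n}f(w_{i,\mu_i}/w_{j,\mu_j})$.

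\emph{Step 1: the Pieri matrix.} Let $\psi_{\ka/\mu}$ be the coefficient of
$Q_\ka$ in $g_{|\la|-|\mu|}Q_\mu$, taken to be zero if $\mu$ is not a
partition. We claim that
\begin{equation}\label{ellpieri}
\psi_{\ka/\mu}=\frac{\Gamma(\mu)}{\Gamma(\ka_1,\ldots,\ka_n)}
\prod_{i=1}^n\ga_{i,\ka}(\mu_i).
\end{equation}
Both sides vanish if some $\mu_i>\ka_i$. They also vanish if some
$\mu_i<\ka_{i+1}$, since $\ga_{i,\ka}(\mu_i)$ then contains
$F_\ka(w_{i+1,\ka_{i+1}})$. So let $\ka/\mu$ be a horizontal strip, and write
$x_l=w_{l,\ka_l}$, $y_l=w_{l,\mu_l}$.

Consider a box of the strip in row $i$ and column $k+1$, and put $w=w_{i,k}$.
The columns to its left which miss the strip form the intervals
$(\ka_{h+1},\mu_h]$, $i\le h\le n$. The Pieri product telescopes on each
interval, giving
\[
\psi_{\ka/\mu}=\prod_{i=1}^n\ \prod_{k=\mu_i}^{\ka_i-1}\ \prod_{h=i}^n
\frac{[qw/tx_{h+1}]}{[w/x_{h+1}]}\;\frac{[tw/y_h]}{[qw/y_h]}.
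\]
Compare this with $F_\ka(qw/t)/F_\ka(w)=\prod_l[tx_l/qw]/[x_l/w]$. The first
fractions give the factors $l>i$. After taking the product over $k$, the
second fraction with $h=i$ gives the factor $l=i$. For $h>i$ the second
fraction gives $f(y_i/y_h)/f(x_i/y_h)$, while the factor $l=i$ of
$\ga_{h,\ka}(\mu_h)$ is $f(x_i/x_h)/f(x_i/y_h)$. The quotient is
$f(y_i/y_h)/f(x_i/x_h)$, which proves \eqref{ellpieri}.

\emph{Step 2: biorthogonality.} From now on $x_l=w_{l,\la_l}$ and $F=F_\la$.
Let $\mathcal V$ be spanned by the functions $\prod_{l=1}^{n+1}[z_l/w]$ with
$\sum\log z_l=\sum\log x_l$. Up to a fixed power of $w$, it is a space of
theta functions of order $n+1$, and so has dimension $n+1$. For $p=0$ it is a
space of polynomials of the same dimension. It contains every $F_\ka$.

Put $h_i(m)=\prod_{k=\la_i+1}^mF(w_{i,k}/t)/F(w_{i,k})$ for $m\ge\la_i$, and
$h_i(m)=0$ for $m<\la_i$. Define linear forms on $\mathcal V$ by
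\[
\Lambda_{i,m}(\varphi)=h_i(m)\,\varphi(w_{i,m})-h_i(m-1)\,\varphi(w_{i,m}/t),
\qquad \Lambda_i^\ka=\sum_m\ga_{i,\ka}(m)\,\Lambda_{i,m}.
\]
Every $\Lambda_{i,m}$ vanishes on $F$. Moreover
\[
\Lambda_i^\ka(F_\ka)=\sum_mh_i(m)\big(F_\ka(w_{i,m})\ga_{i,\ka}(m)
-F_\ka(w_{i,m+1}/t)\ga_{i,\ka}(m+1)\big)=0,
\]
because each summand is zero.

If $\ka\ne\la$, then $F$ and $F_\ka$ have different zeros and are linearly
independent. The $n$ forms $\Lambda_i^\ka$ then lie in a space of dimension
$n-1$, so they are dependent. If $\ka=\la$, then $\Lambda_i^\ka$ is evaluation
at $x_i$.

Choose $\varphi_1,\ldots,\varphi_n\in\mathcal V$ with
$\varphi_j(x_i)=\de_{ij}$ for $i\le n$, and put
$D_\mu=\det[\Lambda_{i,\mu_i}(\varphi_j)]$. By multilinearity,
\[
\sum_{\mu\in\mathbb Z^n}D_\mu\prod_{i=1}^n\ga_{i,\ka}(\mu_i)
=\det[\Lambda_i^\ka(\varphi_j)]=\de_{\ka\la}.
\]
Here $D_\mu=0$ unless $\mu_i=\la_i+\theta_i$ with $\theta\in\mathbb N^n$.
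Multiply by $\Gamma(\la_1,\ldots,\la_n)Q_\ka/\Gamma(\ka_1,\ldots,\ka_n)$, sum
over $\ka$, and use \eqref{ellpieri}. This gives the stated expansion, with
coefficients $D_\mu\,\Gamma(\la_1,\ldots,\la_n)/\Gamma(\mu)$.

\emph{Step 3: evaluation.} The ratio of the $\Gamma$'s is the first product in
$c_\theta$, and $\prod_ih_i(\mu_i)$ is the second. For the $\varphi_j$ we may
take
\[
\varphi_j(w)=\frac{[z/w]\,[x_jx_{n+1}/zw]}{[z/x_j]\,[x_{n+1}/z]}
\prod_{\substack{1\le l\le n\\ l\ne j}}\frac{[x_l/w]}{[x_l/x_j]}.
\]
The elements of $\mathcal V$ vanishing at $x_1,\ldots,x_n$ are the multiples
of $F$. So changing $z$ adds a multiple of $F$ to $\varphi_j$, and does not
change $\Lambda_{i,m}(\varphi_j)$.

If $\theta_i=0$, row $i$ of $D_\mu$ is the $i$th unit vector. If $\theta_i>0$,
put $y=w_{i,\mu_i}$ and compute row $i$ with $z=y/t$. This is allowed, since
$\mu_i>\la_{i+1}$. Then $\varphi_j(y/t)=0$, and the entry is
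$h_i(\mu_i)\varphi_j(y)$. Finally $u_j=x_j/tx_{n+1}$ and $v_i=y/tx_{n+1}$, so
$\varphi_j(y)$ is the entry $(i,j)$ of the determinant in $c_\theta$.
\end{proof}

\end{document}
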